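\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Optimal Decay of Correlations between Large Regions of Gapped Lattices and Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the decay of correlations in a gapped system depends on the size of the observables. Consider two operators at distance $l$ which can be disconnected by deleting $S$ terms of a finite range Hamiltonian. We prove that the part of their correlation not carried by the low-lying states is at most $C\exp(-c\gamma l S^{-1/(2l)})$, where $\gamma$ is the gap. We construct nearest neighbor models in three dimensions which attain this bound up to the constants. A gap therefore forces large regions to decorrelate at the distance $\frac12\ln S/\ln\ln S$, and no sooner. The upper bound rests on a low energy commutator estimate whose prefactor is $\sqrt S$ instead of $S$.
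\end{abstract}
\maketitle

A gap makes two distant spins nearly independent. It is less clear what it implies for two large regions. These can communicate along many parallel paths, and a collective measurement might add many weak correlations into a strong one.

Hastings proved that a gap gives exponential decay of correlations \cite{h1}, and extended the result to almost degenerate low-lying states \cite{h2}. Later work treated more general interactions \cite{hk,ns} and improved the correlation length $\xi$ \cite{wh}. These bounds have a prefactor which grows with the supports of the operators. Nachtergaele and Sims reduced it to the smaller of the two surface areas \cite{ns2}, so that decay is guaranteed beyond a distance $\xi\ln({\rm area})$. No such prefactor is needed in relativistic field theory \cite{fred} or in frustration-free systems \cite{aalv,gh}, which suggests that it could be an artifact of the proof.

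Here we show that the dependence on size is real, and we find its optimal form. We consider finitely many sites with finite-dimensional Hilbert spaces and a Hamiltonian $H=\sum_Z h_Z$, where $h_Z$ acts on the set $Z$. Each term overlaps at most $g$ terms, itself included, with $g\geq2$. No other geometry is assumed. The ground state energy is shifted to zero, and the spectrum lies in $[0,\Delta E_{low}]\cup[\Delta E,\infty)$. We choose the unit of energy so that $\|h_Z\|\leq1$ and $\Delta E\leq1$. Let $P$ project onto the states below the gap, whose number is arbitrary, and let $Q=1-P$.

Let $A$ and $B$ act on disjoint sets $X$ and $Y$. A {\it chain} from $X$ to $Y$ is a sequence of terms, each overlapping the next, of which the first meets $X$ and the last meets $Y$. Suppose that every such chain has at least $l$ terms, and that there is a {\it cut}: a set of at most $S$ terms ($S\geq1$) containing a term of every such chain. The terms crossing the surface of $X$, or of $Y$, always form a cut.

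Our first result is an upper bound. Let $P_0$ project onto energies at most $E_*$, where $0\leq E_*\leq\Delta E_{low}$ and $\gamma\equiv\Delta E-\Delta E_{low}-E_*>0$. Then
\be
\label{upper}
\|P_0AQBP_0\|\leq C\|A\|\|B\|\exp\bigl[-c\gamma\, l\,S^{-1/(2l)}\bigr],
\ee
with $c,C>0$ depending only on $g$. Take $E_*=0$, write $A_{low}=PAP$, and use $AB=BA$. It follows that in any ground state
\be
\label{corr}
\bigl|\langle AB\rangle-\tfrac12\langle\{A_{low},B_{low}\}\rangle\bigr|
\ee
obeys the same bound. This is the quantity estimated in \cite{h2}. The bound now has no prefactor depending on the supports and no additive error proportional to $\Delta E_{low}$.

Our second result is a matching lower bound. For each dimension $D\geq3$ there are constants $c,C>0$ with the following property. Let $l\geq2$, $0<\Delta E\leq c$ and $S\geq C^l$. Then there is a nearest neighbor Hamiltonian in a box of $\mathbb Z^D$, with four qubits per site, which has a unique ground state, a gap at least $\Delta E$, and a cut of at most $S$ bonds between two half-spaces at distance $l$, such that
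\be
\label{lower}
\langle AB\rangle-\langle A\rangle\langle B\rangle\geq c\exp\bigl[-C\Delta E\, l\,S^{-1/(2l)}\bigr]
\ee
for some projectors $A,B$ on these half-spaces. For $D=2$ the same holds with $S^{-c/l}$ in place of $S^{-1/(2l)}$. In the remaining range $S<C^l$, Eq.~(\ref{upper}) gives $\xi={\cal O}(1/\Delta E)$, a scaling which the transverse field Ising chain already attains (see \cite{gh}).

As an example, fix a small gap and let $S\to\infty$. If $l\geq(1+\varepsilon)l_*$, where $\varepsilon>0$ is fixed and
\be
\label{lstar}
l_*=\frac{\ln S}{2\ln\ln S},
\ee
then $lS^{-1/(2l)}\to\infty$, and Eq.~(\ref{upper}) tends to zero. If $l\leq l_*$, then $lS^{-1/(2l)}\leq1$, and Eq.~(\ref{lower}) gives a correlation of order one. The threshold $l_*$ is thus sharp, including the factor $1/2$, and to leading order it does not depend on the gap.

We first prove Eq.~(\ref{upper}), taking $\|A\|=\|B\|=1$. We then construct the models, and finally consider Markov processes. The constants $c,C$ may change from line to line.

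{\it Cutting the Network---}
Equation~(\ref{upper}) is trivial when its exponent is bounded, so we assume $l\geq3$ and $S^{1/(2l)}\leq l$. Put $k=l-2$. Let ${\cal N}_r(Z)$ be the set of terms reachable from $Z$ in at most $r$ steps between overlapping terms, so that $|{\cal N}_r(Z)|\leq g^r$. Let $d(Z)$ be the least number of terms in a chain from $X$ to $Z$, with $d(Z)=0$ if $Z$ meets $X$.

We begin by moving the cut away from $X$. Let ${\cal B}$ consist of the terms which avoid $Y$, have $d(Z)\geq k$, and lie within $l$ steps of the given cut. Then $|{\cal B}|\leq Sg^l$.

The set ${\cal B}$ is again a cut. To see this, take a chain $Z_1,\ldots,Z_N$ from $X$ to $Y$ in which only $Z_N$ meets $Y$. Since $d(Z_{N-1})\geq k$, there is an $i<N$ with $d(Z_i)=k$ and $d\geq k$ on $Z_i,\ldots,Z_{N-1}$. Replace the terms before $Z_i$ by a chain of length $k$. The new chain contains a term of the given cut. That term is within $l$ steps of one of $Z_i,\ldots,Z_{N-1}$, which therefore belongs to ${\cal B}$.

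Let $V=\sum_{Z\in{\cal B}}h_Z$ and $H_0=H-V$. Let $H_1$ be $H_0$ without the terms that meet $X$. For $s\geq0$ define
\begin{align}
A_0(s)&=e^{iH_0s}Ae^{-iH_0s},\\
W(s)&=V-U^\dagger VU,\qquad U=e^{iH_1s}e^{-iH_0s}.
\end{align}
Products such as $U$ are used to decompose time evolution in \cite{hhkl}. Both $A_0$ and $U$ act only on the sites connected to $X$ by $H_0$, and $V$ avoids $Y$. Also, $e^{-iH_1s}Ve^{iH_1s}$ avoids $X$ and so commutes with $A$. Hence
\be
\label{wprop}
[A_0,B]=[W,B]=0,\qquad [V,A_0]=[W,A_0].
\ee

The operator $W$ is a sum of small, almost local pieces. We use the Lieb-Robinson series \cite{lr,nos} in the following form. Evolve $h_Z$ for a time $t$ with a time-dependent Hamiltonian whose terms have the given supports and norm at most $1$. Dropping all terms outside ${\cal N}_{r-1}(Z)$ changes the result by at most $\sum_{j\geq r}(2gt)^j/j!$, where $g^j$ counts the chains of length $j$ leaving $Z$.

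Now $U$ is such an evolution, with $t=2s$. Set $v=4eg^3$ and $\nu=4egs/k$, and suppose that $g^2\nu=vs/k\leq1/2$. For $r\geq k$ the truncation error is at most $2\nu^r$. For $r=k$ the truncated $U$ is the identity, since no term of ${\cal N}_{k-1}(Z)$ meets $X$ when $Z\in{\cal B}$. Taking differences of successive truncations gives
\be
W=\sum_{Z\in{\cal B}}\sum_{r\geq k}W_{Z,r},\qquad \|W_{Z,r}\|\leq3\nu^r,
\ee
with $W_{Z,r}$ supported on the terms of ${\cal N}_r(Z)$.

The double commutator $[W_{Z',r'},[W_{Z,r},h_{Z''}]]$ vanishes unless $Z''\in{\cal N}_{r+1}(Z)$ and $Z'\in{\cal N}_{r+r'+2}(Z)$. Therefore
\begin{align}
\kappa(s)\equiv\|[W,[W,H]]\|&\leq36Sg^{l}\sum_{r,r'\geq k}\nu^{r+r'}g^{2r+r'+3}\nonumber\\
&\leq144g^5S\,(vs/k)^{2k}.
\label{kappa}
\end{align}
The usual estimate of a commutator uses $\|W\|$, which is proportional to $S$, and would give $S^{-1/l}$ in Eq.~(\ref{upper}). We will show that at low energy only $\sqrt\kappa$ matters.

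{\it Slow Variables---}
Let $R=(1+H)^{-1}$. For any Hermitian $W$ with $\|[W,[W,H]]\|\leq\kappa$ and any real $u$, we claim that
\be
\label{slow}
\|[W,Re^{iuH}]\|\leq\sqrt\kappa\,(1+|u|).
\ee
The proof uses only $H\geq0$. It generalizes the fact that the kinetic energy of a particle bounds its speed, which underlies the low energy bounds of \cite{oyl}.

We may take $\kappa>0$. By Taylor's theorem,
\be
0\leq e^{i\theta W}He^{-i\theta W}\leq H+i\theta[W,H]+\theta^2\kappa/2.
\ee
Choose $\theta=\pm\sqrt{2y/\kappa}$ with $y>0$, and let $R_y=(y+H)^{-1}$. We obtain
\be
\label{form}
\|R_y^{1/2}[W,H]R_y^{1/2}\|\leq\sqrt{\kappa/(2y)},
\ee
and so $\|[W,R_y]\|\leq\sqrt{\kappa/2}\,y^{-3/2}$. The representation $R^{1/2}=\pi^{-1}\int_0^\infty y^{-1/2}R_{1+y}\,{\rm d}y$ then gives $\|[W,R^{1/2}]\|\leq(2/\pi)\sqrt{\kappa/2}$. Duhamel's formula and Eq.~(\ref{form}) give $\|R^{1/2}[W,e^{iuH}]R^{1/2}\|\leq|u|\sqrt{\kappa/2}$. The Leibniz rule for $R^{1/2}e^{iuH}R^{1/2}$ now proves Eq.~(\ref{slow}). It also follows that $\|[W,R^2e^{iuH}]\|\leq\sqrt\kappa\,(2+|u|)$.

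{\it Commutator at Low Energy---}
Write $O(t)=e^{iHt}Oe^{-iHt}$. Let $f$ be continuously differentiable on $(0,T]$ with $tf(t)$ bounded, and put
\be
N_f(s)=|f(s)|+|f(T)|+\int_s^T\bigl(|f|+|f'|\bigr){\rm d}t.
\ee
We show, without assuming a gap, that
\begin{multline}
\label{lowlr}
\Bigl\|\int_0^T f(t)\,R^2[A(t),B]R^2\,{\rm d}t\Bigr\|\\
\leq6(2+T)\int_0^T\sqrt{\kappa(s)}\,N_f(s)\,{\rm d}s.
\end{multline}

Define the linear map
\be
\Phi_s(O)=\int_0^{T-s}f(s+u)\,R^2[O(u),B]R^2\,{\rm d}u.
\ee
From $\partial_uO(u)=i[1+H,O(u)]$ we have
\begin{align}
R^2O(u)&=RO(u)R+i\partial_u\bigl(R^2O(u)R\bigr),\nonumber\\
O(u)R^2&=RO(u)R-i\partial_u\bigl(RO(u)R^2\bigr).
\end{align}
Insert these and integrate by parts. Then $\Phi_s(O)$ becomes a superposition of products $K_1OK_2BK_3$ and $K_1BK_2OK_3$, with total absolute weight at most $2N_f(s)$. Each $K_j$ has the form $Re^{iuH}$ or $R^2e^{iuH}$ with $|u|\leq T$. Since $W=W(s)$ commutes with $B$, Eq.~(\ref{slow}) gives
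\be
\label{leib}
\|[W,\Phi_s(O)]-\Phi_s([W,O])\|\leq6(2+T)\sqrt\kappa\,N_f\|O\|.
\ee

Let $M(s)=\Phi_s(A_0(s))$, and differentiate using $t=s+u$ as the integration variable. The boundary term vanishes because $[A_0,B]=0$. By Eq.~(\ref{wprop}),
\be
M'=-i\Phi_s([V,A_0])=-i\Phi_s([W,A_0]).
\ee
Thus $M'=-i[W,M]$, up to the error in Eq.~(\ref{leib}). The term $-i[W,M]$ may be large, but it generates a unitary conjugation and does not change $\|M\|$. Since $M(T)=0$, the right-hand side of Eq.~(\ref{lowlr}) bounds $\|M(s)\|$ for every $s>0$.

As $s\to0$, $M(s)$ tends to the integral in Eq.~(\ref{lowlr}). Dominated convergence applies because the commutator in the integrand has norm at most $4\|H\|(t-s)$. This proves Eq.~(\ref{lowlr}). The same argument applies to negative times.

{\it States Below the Gap---}
We now use the Gaussian approximation to the annihilation part of $A$ from \cite{h1,h2}. We place its step inside the gap, a known way of accommodating a split low-lying band (compare \cite{bbdf}). Let $\omega_0=\Delta E_{low}+\gamma/2$ and
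\be
\tilde A=\frac A2+\int f(t)A(t)\,{\rm d}t,\quad f(t)=\frac{i\,e^{i\omega_0t-t^2/(2q)}}{2\pi t},
\ee
where the integral is a principal value. In the energy basis, $\tilde A_{ij}=A_{ij}\Theta(E_j-E_i)$, where $\Theta$ is the distribution function of a Gaussian with mean $\omega_0$ and variance $1/q$. We claim that
\be
\label{filter}
\|P_0(A-\tilde A)Q\|,\ \|\tilde AP\|\leq e^{-q\gamma^2/8}.
\ee
In both operators, $A_{ij}$ is multiplied by
\be
\sqrt{q/2\pi}\int_{\gamma/2}^\infty e^{-q(y+a_i+a'_j)^2/2}\,{\rm d}y
\ee
with $a_i,a'_j\geq0$. In the first, $a_i=E_*-E_i$ and $a'_j=E_j-\Delta E$. In the second, $a_i=E_i$ and $a'_j=\Delta E_{low}-E_j$. Expand the square. The factors $e^{-qya_i}$ and $e^{-qya'_j}$ are contractions acting on the left and right. The factor $e^{-q(a_i+a'_j)^2/2}$ is a Gaussian average of $A(t)$ times a phase, so it does not increase the norm. Integrating the remaining factor $e^{-qy^2/2}$ proves Eq.~(\ref{filter}). Consequently,
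\be
\label{reduce}
\|P_0AQBP_0-P_0[\tilde A,B]P_0\|\leq3e^{-q\gamma^2/8}.
\ee

Choose
\be
T=\frac{k\,S^{-1/(2k)}}{ev},\qquad q=\frac{2T}{\gamma}.
\ee
Since $S^{1/(2l)}\leq l$, we have $S^{1/(2k)-1/(2l)}\leq l^{2/k}\leq9$, and so $T\geq c\,lS^{-1/(2l)}$. We may assume $\gamma T\geq1$, and hence $1\leq T\leq k$.

The error in Eq.~(\ref{reduce}) is $3e^{-\gamma T/4}$. Times $|t|>T$ contribute at most $Ce^{-\gamma T/4}$ to $[\tilde A,B]$. For $|t|\leq T$ we use Eq.~(\ref{lowlr}) and $\|P_0R^{-2}\|\leq4$. Here $N_f(s)\leq CT/s$, while Eq.~(\ref{kappa}) gives $\sqrt{\kappa(s)}\leq Ce^{-k}(s/T)^k$. These times therefore contribute at most $Cke^{-k}$, which is also bounded by a constant times $e^{-\gamma T/4}$. This proves Eq.~(\ref{upper}).

{\it Correlated Rare Events---}
To prove Eq.~(\ref{lower}) we build a system in which one rare event in $X$ and one in $Y$ tend to occur together, and then place many copies side by side. The mechanism resembles the extraction of vacuum entanglement by specially tuned probes \cite{rrs}.

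Fix $1/l\leq\Delta\leq1$ and $1\leq\Lambda\leq l$, and let $n$ be an integer of order $l$, chosen below. From now on constants depend only on $D$. We write $a\lesssim b$ for $a\leq e^{Cl}b$, and $\tilde{\cal O}(b)$ for a number or vector of norm $\lesssim b$.

Each side will have $n$ excited levels, specified by $x_n=\Delta$ and
\be
x_j=\sqrt{4\Delta^2+\Lambda^2\sin^2\phi_j},\quad \phi_j=\frac{(2j-1)\pi}{4(n-1)}
\ee
for $j<n$. Define
\begin{gather}
b_j=\prod_{i\neq j}\frac1{x_i-x_j},\qquad z_j=\prod_i(x_i+x_j),\nonumber\\
w_j=|b_j|z_j,\quad r_j=\frac{b_j}{z_j},\quad \Psi_{ij}=\frac{\sqrt{w_iw_j}}{x_i+x_j}.
\end{gather}
The matrix $\Psi$ will give the amplitudes for exciting both sides.

Partial fractions give $\sum_jb_j/(z+x_j)=\prod_i(z+x_i)^{-1}$. Expanding at large $z$ shows that
\be
\label{poly}
\sum_jb_j\,p(x_j)=0
\ee
for every polynomial $p$ of degree at most $n-2$. Setting $z=x_i$ shows that $\Psi$ maps the vector with entries $b_j/\sqrt{w_j}={\rm sgn}(r_j)\sqrt{|r_j|}$ to the vector with entries $\sqrt{|r_j|}$. If $\psi$ is the first of these vectors, normalized, then
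\be
\label{psi}
\|\Psi\psi\|=1,\qquad \langle\psi|\Psi|\psi\rangle=\varrho\equiv\frac{\sum_jr_j}{\sum_j|r_j|}.
\ee

To estimate $\varrho$, note that $r_j=-1/{\cal P}'(x_j)$, where
\be
{\cal P}(z)=\prod_i(x_i^2-z^2)={\cal K}\,(\Delta^2-z^2)\cos[2(n-1)\phi].
\ee
Here $z^2=4\Delta^2+\Lambda^2\sin^2\phi$, the cosine is a Chebyshev polynomial, and ${\cal K}=2(\Lambda/2)^{2n-2}$. Put $\zeta=\Lambda/(2n-2)$. Differentiating, and using $j\zeta\leq\Lambda\sin\phi_j\leq x_j$, gives ${\cal K}|r_n|\leq1/(2\Delta)$ and ${\cal K}|r_j|\leq\zeta/(3\Delta^2+j^2\zeta^2)$ for $j<n$. Comparison with an integral yields ${\cal K}\sum_j|r_j|\leq3/(2\Delta)$.

On the other hand, $1/{\cal P}(iy)=\sum_j2x_jr_j/(x_j^2+y^2)$, so $\sum_jr_j=(2\pi)^{-1}\int{\rm d}y/{\cal P}(iy)$. The integrand is positive, and ${\cal P}(iy)\leq2{\cal K}\Delta^2e^{5n\Delta/\Lambda}$ for $|y|\leq\Delta$. Hence
\be
\label{rho}
\varrho\geq\tfrac1{10}e^{-5n\Delta/\Lambda}.
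\ee
Finally, $2\Delta\leq w_j=|r_j|z_j^2\leq80^n\Lambda^2/\Delta$, so $1\lesssim w_j\lesssim1$.

{\it Lattice Model---}
We must realize levels of energy up to order $\Lambda$ with bounded terms, at a cost in amplitude of only $e^{-{\cal O}(l)}$. We use Yarotsky's theorem \cite{yar}: there is a $\delta>0$, depending only on $D$, such that if every site of a finite subset of $\mathbb Z^D$ has an on-site term with a unique ground state and gap at least $1$, then adding nearest neighbor terms of norm at most $\delta$ leaves a unique ground state with gap at least $1/2$. We fix such a $\delta\leq1/6$. By continuity, the ground state stays in any invariant subspace that contains it when the bond terms are turned off.

The geometry is an H-tree. Take a cube of side $n^{1/D}\sigma$, where $n$ is a power of $2^D$ and $\sigma$ is the least power of $2$ with $(\sigma/4)^D\geq4\Lambda$. Halve it repeatedly, cycling through the axes $2,\ldots,D,1$, until cubes of side $4$ remain. Join the center of each box to the centers of its two halves by straight segments. Join the center of the whole cube along axis $1$ to a root on a face. The segment entering a box lies in the plane which bisects that box, so the result is a tree. Its degree is at most $3$, and the number of children of a vertex depends only on its depth.

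Call the first vertex in the interior of each cube of side $\sigma$ a {\it gate}. There are $n$ gates, each with one child, at a common depth $d_0\leq C(n\Lambda)^{1/D}\leq C\sqrt{nl}$. We can thus choose $n={\cal O}(l)$ with $n\geq l+d_0+1$.

Below each gate lie at least $4\Lambda$ edges. Let $m_e$ count the edges at or below the edge $e$. Under one gate, ${\cal O}(\Lambda2^{-i})$ segments lead to boxes made of $2^i$ smallest cubes. Each has length ${\cal O}(2^{i/D})$, and its edges have $m_e={\cal O}(2^i)$. Summing over $i$, the edges under one gate obey
\be
\label{hook}
\sum_e\ln m_e\leq C\Lambda.
\ee

Place mirror copies of this tree in $X$ and $Y$, and join their roots by a straight path of $l$ bonds. The model has three kinds of parts, which are at first decoupled.

(i) The {\it track} is the path together with both trees down to their gates. It carries hard-core particles with on-site energy $1$ and hopping $-\delta$. Its ground state is empty.

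(ii) The {\it source} is a second layer of hard-core particles on the tree in $Y$, down to the gates. The hopping is $-\delta$, and the on-site energy is $-1$ at the root and $1$ elsewhere. The ground state has one particle and energy in $[-3/2,-1]$. Its amplitudes are positive, and by the eigenvalue equation those on neighboring sites differ by a factor at most $3/\delta$. The amplitude $\chi$ at a gate thus obeys $\chi\gtrsim1$. We rescale this part so that the empty state lies $\Delta$ above the ground state.

(iii) Below gate $j$ on either side is a {\it register}: a rooted subtree with $m=\lceil x_j\rceil\leq4\Lambda$ edges, and a {\it lock} qubit at the gate. Each edge has a qubit at each end, and every qubit which is on, including the lock, costs energy $1$. A term with amplitude $-\delta$ exchanges the states $00$ and $11$ of an edge, provided that the edges just below it are on and the edge just above it is off. For the top edge the lock plays the role of the edge above. These conditions are read at the two ends of the edge, so this is a nearest neighbor term.

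Call a register configuration {\it legal} if the two qubits of each edge agree, and if everything below an edge or lock which is on is also on. Legal configurations span an invariant subspace. The one with the lock on is an exact eigenstate, which we call {\it locked}. The ground state $\varphi$ is a positive superposition of legal unlocked configurations, with energy in $[-\delta m,0]$. We rescale the register so that the locked state lies $x_j-\Delta/2$ above $\varphi$. The scale factor is between $\Delta/16$ and $1/2$.

Let $s_j$ be the amplitude in $\varphi$ for all edges to be on. By the eigenvalue equation, each amplitude is at least $\delta/(3m)$ times the sum of the amplitudes one flip away. Start from a configuration with amplitude at least $2^{-m/2}$, in which $m'$ edges are off. By the hook length formula for trees \cite{knuth}, these can be turned on in at least $m'!/\prod_em_e$ orders. Since $m^{m'}/m'!\leq e^m$, Eq.~(\ref{hook}) gives
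\be
s_j\geq2^{-m/2}\Bigl(\frac{\delta}{3e}\Bigr)^me^{-C\Lambda}\gtrsim1.
\ee
Summing over orders to enhance a small amplitude also appears in \cite{kuw}.

Let $H^{(0)}$ be the sum of all the parts, shifted to have ground state energy zero. It has a unique ground state $\Omega^{(0)}$ and a gap at least $c\Delta$. We couple the parts by on-site terms at the gates:
\be
H=H^{(0)}-F-F^\dagger-G-G^\dagger,
\ee
with $F=\sum_\alpha\lambda_\alpha F_\alpha$ and $G=\sum_\beta\mu_\beta G_\beta$. At gate $\beta$ of $Y$, $G_\beta$ moves a particle from the source to the track and turns on the lock. At gate $\alpha$ of $X$, $F_\alpha$ removes a particle from the track and turns on the lock. Both act only if the top edge of the register is on.

To choose the couplings, let $h$ be the one-particle Hamiltonian of the track plus $\Delta/2$. Its spectrum lies in $[1/2,2]$. Put $L=l+2d_0={\cal O}(l)$. On functions which are constant on each level of the two trees, $h$ is tridiagonal, with eigenvalues $e_0,\ldots,e_L$. The corner element of its resolvent gives, for any two gates on opposite sides,
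\be
\label{green}
{\cal G}(y)\equiv\langle\alpha|(h+y)^{-1}|\beta\rangle=\delta^L\prod_{i=0}^L(e_i+y)^{-1}.
\ee
Solving the three-term recurrence from the gates of $X$ shows that, for track sites $i\notin Y$,
\be
\label{greenpoly}
\langle i|(h+y)^{-1}|\beta\rangle=p_i(y)\,{\cal G}(y),
\ee
where $p_i$ is a polynomial, independent of $\beta$, of degree at most $l+d_0-1\leq n-2$. We set
\be
\lambda_\alpha=\frac{\lambda\sqrt{w_\alpha}}{s_\alpha},\qquad \mu_\beta=\frac{\mu\sqrt{w_\beta}}{\chi s_\beta\,{\cal G}(x_\beta)},
\ee
with $\lambda=\eta e^{-C_1l}$ and $\mu=\lambda\Lambda^{-L}$. Since ${\cal G}(x_\beta)\gtrsim\Lambda^{-L}$, we can fix $C_1$ so that $\|F\|,\|G\|\leq\eta$. Finally $\eta=e^{-C_2l}$, where $C_2$ is large and is chosen last. No constant implicit in $\lesssim$ depends on $C_2$.

{\it Ground State of the Model---}
Since $\eta\ll\Delta$, the Hamiltonian $H$ has a gap at least $c\Delta$ on the full Hilbert space. It has a unique ground state $\Omega=\Omega^{(0)}+\tilde{\cal O}(\eta)$, which is real, with energy $-\epsilon$ where $0\leq\epsilon\leq4\eta$.

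The state $\Omega$ lies in the invariant subspace formed by three sectors, in all of which the registers are legal. In sector $0$ there is one particle, in the source, and no lock is on. In sector $1$ the particle is on the track and one register of $Y$ is locked. In sector $2$ there is no particle and one register on each side is locked. Write $\Omega=\Omega_0+\Omega_1+\Omega_2$ accordingly.

In sectors $1$ and $2$, $H^{(0)}$ equals $h+x_\beta+K$ and $x_\alpha+x_\beta+K$, respectively. Here $\alpha,\beta$ label the locked registers, and $K\geq0$ is the Hamiltonian of the unlocked ones. On these sectors let ${\cal R}=(H^{(0)}+\epsilon)^{-1}$. Then $\|{\cal R}\|\lesssim1$ and
\be
\label{schr}
\Omega_1={\cal R}(G\Omega_0+F^\dagger\Omega_2),\qquad \Omega_2={\cal R}F\Omega_1.
\ee
Propagation from gate $\beta$ to gate $\alpha$ contributes the operator ${\cal G}(x_\beta+\epsilon+K)$, whose norm is at most ${\cal G}(x_\beta)$ by Eq.~(\ref{green}). Hence $\|F{\cal R}G\|\lesssim\eta\mu$. Equation~(\ref{schr}) then gives $\|\Omega_2\|\lesssim\eta\mu$ and $\Omega_2={\cal R}F{\cal R}G\Omega^{(0)}+\tilde{\cal O}(\eta^2\mu)$.

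Let $|\alpha\rangle_X$ be the state of $X$ with no particle, register $\alpha$ locked, and the other registers in their ground states. Define $|\beta\rangle_Y$ in the same way. Evaluating the leading term, and dropping $\epsilon$ at a relative cost $\tilde{\cal O}(\eta)$, we find
\be
\label{om2}
\Omega_2=\lambda\mu\Bigl[\sum_{\alpha,\beta}\Psi_{\alpha\beta}|\alpha\rangle_X|0\rangle|\beta\rangle_Y+\tilde{\cal O}(\eta)\Bigr],
\ee
where $|0\rangle$ is the empty path between $X$ and $Y$.

The component $\Omega_1$ can be far larger than $\Omega_2$, so we must cancel its leading part exactly. Let $\Pi$ project onto the ground states of all the registers in $X$. We have
\be
(H^{(0)}-G-G^\dagger+\epsilon)(\Omega_0+\Omega_1)=F^\dagger\Omega_2.
\ee
The operator on the left commutes with $\Pi$ and is at least $c\Delta$ on the range of $1-\Pi$. Thus $\|(1-\Pi)\Omega_0\|\lesssim\eta^2\mu$, and Eq.~(\ref{schr}) gives
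\be
\label{om1}
\Omega_1={\cal R}G\Pi\Omega_0+\lambda\mu\,\tilde{\cal O}(\eta).
\ee
In $G\Pi\Omega_0$, consider the component with register $\beta$ locked and all other registers in their ground states. It has the particle at gate $\beta$, with amplitude $\mu_\beta[\chi s_\beta+\tilde{\cal O}(\eta)]$. The projector onto this state of the registers commutes with ${\cal R}$. By Eq.~(\ref{greenpoly}) we therefore have, exactly,
\be
\label{exact}
{}_Y\langle\beta|\,{\cal R}G\Pi\Omega_0=t_\beta\sum_{i\notin Y}p_i(x_\beta+\epsilon)|i\rangle,
\ee
with real numbers $t_\beta=\mu\sqrt{w_\beta}\,[1+\tilde{\cal O}(\eta)]$. In $|i\rangle$ the particle is at site $i$ and the registers of $X$ are in their ground states.

Let $\Pi_X$ project onto the vector $\sum_\alpha\psi_\alpha|\alpha\rangle_X$, and let $\Pi_Y$ project onto $\sum_\beta(b_\beta/t_\beta)|\beta\rangle_Y$. After normalization the second vector has entries $\psi_\beta+\tilde{\cal O}(\eta)$. Both projectors annihilate $\Omega_0$, and $\Pi_X$ annihilates $\Omega_1$. By Eqs.~(\ref{poly},\ref{exact}), $\Pi_Y$ annihilates the leading term of Eq.~(\ref{om1}). Equations~(\ref{psi},\ref{om2}) now give
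\begin{align}
\|\Pi_X\Omega\|,\ \|\Pi_Y\Omega\|&=\lambda\mu\,[1+\tilde{\cal O}(\eta)],\nonumber\\
\|\Pi_X\Pi_Y\Omega\|&=\lambda\mu\,[\varrho+\tilde{\cal O}(\eta)].
\end{align}
Since $\varrho\gtrsim1$, we can fix $C_2$ so that these errors are at most $\varrho/10$ and $p\equiv(\lambda\mu)^2\leq\varrho^2/10$. The probabilities $p_X=\langle\Pi_X\rangle$, $p_Y=\langle\Pi_Y\rangle$ and $p_{XY}=\langle\Pi_X\Pi_Y\rangle$ then obey
\be
\label{prob}
p_X,p_Y\leq2p,\qquad p_{XY}-p_Xp_Y\geq\varrho^2p/2.
\ee

{\it Many Copies---}
Place $N=\lfloor1/p\rfloor$ decoupled copies side by side, and put all unused qubits in a unit field. The gap is still at least $c\Delta$, and one bond from each path forms a cut. Let $A$ be the product of $1-\Pi_X$ over the copies, and $B$ the product of $1-\Pi_Y$. With $u=(1-p_X)(1-p_Y)$, Eq.~(\ref{prob}) gives
\begin{align}
\langle AB\rangle-\langle A\rangle\langle B\rangle&=(u+p_{XY}-p_Xp_Y)^N-u^N\nonumber\\
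&\geq Nu^{N-1}\varrho^2p/2\geq c\varrho^2.
\label{copies}
\end{align}

The size of the cut is $N\lesssim\Lambda^{2l+4d_0}$. For $D\geq3$ we have $d_0\ln\Lambda\leq Cl^{2/3}\ln l={\cal O}(l)$, and so $N\leq(C_3\Lambda)^{2l}$ for a constant $C_3$. Given $S\geq C_3^{2l}$, choose
\be
\Lambda=\min\bigl(l,S^{1/(2l)}/C_3\bigr),\quad \Delta=\max(1/l,C_4\Delta E).
\ee
Here $C_4$ is large enough that the gap is at least $\Delta E$ after all terms are rescaled to norm at most $1$, and we require $\Delta E\leq1/C_4$. Then $N\leq S$ and $n\Delta/\Lambda\leq C+C\Delta E\,lS^{-1/(2l)}$. Equations~(\ref{rho},\ref{copies}) prove Eq.~(\ref{lower}).

For $D=2$ we have only $d_0={\cal O}(l)$, so $N\leq(C_3\Lambda)^{Cl}$, which gives the version stated above. Each copy has a cross section polynomial in $l$. After changing $C_3$, one may therefore also read $S$ as the geometric area of the interface.

{\it Markov Processes---}
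Consider a spin dynamics $\partial_tp=\sum_ZT^Zp$. Suppose that each $T^Z$ reads and changes only the spins in $Z$, has total exit rate at most $1/2$, and obeys detailed balance with respect to the same positive distribution $\pi$. Then $h_Z=-\pi^{-1/2}T^Z\pi^{1/2}$ has off-diagonal elements $-\sqrt{T^Z_{ab}T^Z_{ba}}$. It is Hermitian, acts on $Z$, and obeys $0\leq h_Z\leq1$ and $h_Z\sqrt\pi=0$. Equation~(\ref{upper}) thus bounds the quantity (\ref{corr}) in the stationary state, for any number of slowly relaxing modes below the gap.

If there are no slow modes besides $\pi$, a stronger bound is known, because this Hamiltonian is frustration-free. Gosset and Huang showed that a unique frustration-free ground state has connected correlations at most $2e^2\|A\|\|B\|e^{-l/\xi}$, where $\xi$ depends only on the gap, the range and $g$ \cite{gh}. Equation~(\ref{lower}) shows that no bound of this form holds for general gapped Hamiltonians. In particular, for $\Lambda=l$ and large $l$, our ground states stay at a constant trace distance from every unique ground state of a frustration-free Hamiltonian with fixed range, gap and $g$.

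{\it Discussion---}
Equations~(\ref{upper},\ref{lower}) say that in the worst case, observables separated by a cut of size $S$ see an effective correlation length of order $S^{1/(2l)}/\gamma$. On a network only the smallest cut matters, and any cut of size $e^{{\cal O}(l)}$ changes the correlation length by at most a constant factor.

A single copy of the model is also instructive. With $\Lambda=l$, Eq.~(\ref{prob}) gives two events at an arbitrarily large distance whose correlation coefficient is of order one, although the gap is fixed and the cut is one bond. Fredenhagen's relativistic cluster theorem \cite{fred} bounds this coefficient by a decaying exponential, so that theorem has no general lattice analogue. The small tails outside the lattice light cone make the difference.

Our examples depend on $l$ and are not translation invariant. We have not determined whether translation invariance allows a better bound. In two dimensions we have fixed the order $\ln S/\ln\ln S$ of the threshold, but not its coefficient.

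\end{document}
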